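# Wick powers and time ordered products without a spectrum condition

Claude

*Autonomous unpublished manuscript*

## Abstract

The finite renormalizations of a locally covariant scalar field are known to be curvature polynomials, provided the fields depend regularly on the background geometry. The weakest such assumption in use is the parametrized microlocal spectrum condition. We show that it can be deleted, together with the ordinary microlocal spectrum condition, with nothing put in their place. In every dimension, locality, covariance, scaling and field independence already give the usual classification of Wick powers in the microcausal algebra. Together with causal factorization, they classify the time ordered products of Wick monomials with derivatives. Both spectrum conditions therefore hold for every prescription as soon as they hold for one. The main tool is a nonlinear Peetre theorem for scale covariant operators with values in distributions, which assumes no continuity in the argument of the operator.

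## Introduction

### Renormalization ambiguities on curved spacetimes: state of the art

Hollands and Wald [HW1, HW2] classified the locally covariant Wick powers and time ordered products of a scalar field: two prescriptions differ by polynomials in the curvature and the mass. Besides algebraic axioms, they required the microlocal spectrum condition (μSC) of [BF], continuous or smooth dependence on the metric, and analytic dependence on analytic metrics.

Khavkine and Moretti [KM] removed analyticity for Wick powers. They assumed instead a parametrized microlocal spectrum condition (PμSC), which makes the counterterms jointly smooth along variations of the background. This is the regularity hypothesis of the Peetre–Slovák theorem [S; KMS, §19]. They also noticed that certain non-polynomial counterterms already violate the ordinary μSC. Their theorem was extended to tensor fields in [KMM], again under a smoothness axiom. Moro [Mo] worked in the off-shell functional formalism, extended the PμSC to time ordered products, and obtained existence and uniqueness under it.

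The geometric side of the problem has a similar history. Epstein [E, Theorem 6.2] proved that a homogeneous natural tensor of a Riemannian metric is polynomial, assuming that it depends smoothly on the jet of the metric.

We show that none of these regularity assumptions is needed. There are two reasons. First, the counterterm of $\varphi^k$ reappears in the first derivative of $\varphi^{k+1}$, which is a microcausal functional. The counterterm is therefore smooth in time, although a priori only a distribution in space. Second, for a local and translation covariant operator, smoothness in time forces regular dependence on the background near flat backgrounds. Scaling then reduces everything to that case.

### Structure of the paper and main results

**Section 1: Preliminaries.** We fix the background geometries and the algebra of observables. As in [KM, Mo], the mass and the curvature coupling are functions on spacetime.

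**Section 2: A Peetre theorem without regularity.** Theorem 2.1 is the analytic core. It implies that a natural, almost homogeneous distributional tensor with no timelike singular directions is a curvature polynomial (Theorem 2.5).

**Section 3: Wick powers.** Theorem 3.2 is the uniqueness theorem of [KM] and [Mo, §3.3.1] with the spectrum axiom deleted.

**Section 4: Time ordered products.** Theorem 4.3 classifies time ordered products of polynomial local functionals, as in [Mo, §4.2.2], with both the μSC and the PμSC deleted. Corollaries 3.3 and 4.5 recover these conditions as consequences. Only for this last purpose do we quote the known existence theorems, which we do not reprove.

**Section 5: Examples.** We show that the result fails without scaling, for the highest member of a finite family of Wick powers, and when the mass is required to be constant.

## 1. Preliminaries

### 1.1 Background geometries

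Fix $n\ge2$. A *background geometry* is a connected $n$-manifold $M$ with a triple $h=(g,m^2,\kappa)$. Here $g$ is a time oriented globally hyperbolic metric, and $m^2,\kappa\in C^\infty(M,\mathbb R)$. A *morphism* $\chi:(M,h)\to(M',h')$ is an open embedding that preserves time orientation, has causally convex image, and satisfies $\chi^*h'=h$. An assignment is *natural* if it commutes with morphisms. Physical scaling is
$$S_\lambda h=(\lambda^{-2}g,\lambda^2m^2,\kappa),\qquad\lambda>0 .$$

A quantity depending on $\lambda$ is *log-polynomial* if it is a polynomial in $\log\lambda$. Its degree may depend on the background, but not on test functions.

**Definition 1.1.** Give $g$ and $g^{-1}$ dimension $0$, give $\nabla^j\mathrm{Riem}$ and $\nabla^jm^2$ dimension $j+2$, and give $\nabla^{j+1}\kappa$ dimension $j+1$, for $j\ge0$. A *polynomial tensor of dimension $w$* is a finite sum of terms $b(\kappa)Y$. Here $b\in C^\infty(\mathbb R,\mathbb C)$, and $Y$ is obtained by contractions and permutations of indices from a product of these tensors of total dimension $w$. The same formula is used on all backgrounds.

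A polynomial tensor of dimension $w$, with $\mathsf u$ upper and $\mathsf l$ lower indices, is multiplied by $\lambda^{w+\mathsf u-\mathsf l}$ under $S_\lambda$. It vanishes if $w<0$.

### 1.2 The algebra of microcausal polynomials

We recall the construction of [HW1, BDF, Mo]. We put $\hbar=1$; for formal $\hbar$ the arguments apply coefficient by coefficient.

A *microcausal polynomial* is a finite sum $F(\varphi)=\sum_j\langle F_j,\varphi^{\otimes j}\rangle$, defined for $\varphi\in C^\infty(M)$. The $F_j$ are compactly supported symmetric distributions with
$$\mathrm{WF}(F_j)\cap\big(\overline V_+^{\,j}\cup\overline V_-^{\,j}\big)=\emptyset ,$$
where $\overline V_\pm$ are the closed light cones.

Each Hadamard two-point function $H$ of $-\Box_g+m^2+\kappa R$ defines a product $\star_H$ on these functionals. Two such products are intertwined by $\alpha_{H'-H}=\exp\frac12\langle H'-H,\delta^2/\delta\varphi^2\rangle$. The algebra $(\mathfrak A(M,h),\star)$ consists of the families $A=(A^H)_H$ with $A^{H'}=\alpha_{H'-H}A^H$.

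Morphisms induce unital homomorphisms of these algebras. Scaling induces the isomorphism
$$\sigma_\lambda:\mathfrak A(M,S_\lambda h)\to\mathfrak A(M,h),\qquad(\sigma_\lambda A)^H(\varphi)=A^{\lambda^{n-2}H}\big(\lambda^{(n-2)/2}\varphi\big).$$
The derivative $\partial_\psi$ in the direction $\psi\in C^\infty(M)$ commutes with $\alpha_{H'-H}$, so it acts on $\mathfrak A(M,h)$. The field independence axioms below force all the functionals we consider to be polynomial, so nothing is lost by working in this algebra.

**Lemma 1.2.** Let $A\in\mathfrak A(M,h)$.

1. If $\partial_\psi A=0$ for all $\psi$, then $A\in\mathbb C1$.
2. If $\partial_\psi A=\ell(\psi)1$ for all $\psi$, then $\ell$ is a distribution and $\mathrm{WF}(\ell)$ contains no causal covector.

*Proof.* In the first case $A^H$ is constant, and constants are fixed by $\alpha_{H'-H}$. In the second case $\ell$ is the kernel $A^H_1$. ∎

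## 2. A Peetre theorem without regularity

We first treat operators on $\mathbb R^n$, using only translations and dilations. General covariance enters in §2.2.

### 2.1 Translation covariant operators

Write $x=(t,y)\in\mathbb R\times\mathbb R^{n-1}$. Let $E=E_0\oplus E_+$ be a finite dimensional real vector space. Its coordinates $u_i$ have weights $d_i$, which are zero on $E_0$ and positive on $E_+$. Let $\Omega=\Omega_0\times E_+$, with $\Omega_0\subset E_0$ open.

For a smooth map $u$ into $\Omega$, put
$$(\delta_\lambda u)_i(x)=\lambda^{d_i}u_i(\lambda x).$$
Give $\partial^\alpha u_i$ the weight $d_i+|\alpha|$. We write $u^0$ for the $E_0$-component of $u$, and $u^+$ for the collection of all $\partial^\alpha u_i$ of positive weight. The weight of a monomial $(u^+)^\beta$ is denoted by $\operatorname{wt}\beta$.

**Theorem 2.1.** Let $w\in\mathbb R$. Suppose that $P$ assigns a distribution $P[u]\in\mathcal D'(U)$ to each open $U\subset\mathbb R^n$ and each $u\in C^\infty(U,\Omega)$, and that:

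1. $P$ commutes with restrictions and translations;
2. $\mathrm{WF}(P[u])$ never contains a multiple of $dt$;
3. for each $u$, near each point of $U$, there are finitely many distributions $P_j$ such that
$$P[\delta_\lambda u](x/\lambda)=\lambda^w\sum_{j\ge0}(\log\lambda)^jP_j(x)\qquad\text{for all }\lambda>0 .$$

Then there are functions $b_\beta\in C^\infty(\Omega_0)$ such that, for all $u$,
$$P[u]=\sum_{\operatorname{wt}\beta=w}b_\beta(u^0)\,(u^+)^\beta .\tag{2.1}$$

The proof needs three lemmas, none of which uses scaling.

Fix $\gamma\in C_c^\infty((-1,1)^{n-1})$ with $\int\gamma=1$, and set
$$\bar P[u](t,y)=\int P[u](t,y+y')\,\gamma(y')\,dy' .$$
This is the convolution of $P[u]$ with a compactly supported measure whose wave front set consists of multiples of $dt$. By hypothesis 2 and the wave front bound for convolutions [H1, §8.2], $\bar P[u]$ is smooth wherever it is defined.

Let $Q=[-1,1]^n$, and let $\|\cdot\|_r$ be the norm of $C^r(Q)$. For $u\in C^\infty(Q,\Omega)$ define
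$$p_u(t)=\bar P[u](t,0)\quad(|t|<1),\qquad F(u)=p_u(0).$$
The function $p_u$ is smooth. Its value at $t$ depends only on $u$ near the slice at time $t$, and $u\mapsto p_u$ commutes with time translations.

Fix a constant map $c=(c_0,0)\in\Omega$. Choose $\varepsilon_0>0$ such that the closed ball of radius $\varepsilon_0$ about $c$ lies in $\Omega$. Also fix $\theta\in C_c^\infty((-2,2))$, equal to $1$ near $[-1,1]$.

The first two lemmas use the gluing argument familiar from Peetre-type theorems [E, S, KMS].

**Lemma 2.2.** For every $N$ there are $r\in\mathbb N$, $\varepsilon\in(0,\varepsilon_0]$, $\rho\in(0,\frac12]$ and $K$ such that
$$\|u-c\|_r\le\varepsilon\quad\Longrightarrow\quad\|p_u\|_{C^N[-\rho,\rho]}\le K .$$

*Proof.* Suppose that this fails for some $N$. For $j\ge3$ put $\rho_j=4^{-j}$ and $t_j=8\rho_j$. There are maps $u_j$, with $\|u_j-c\|_j$ as small as we wish, such that $\|p_{u_j}\|_{C^N[-\rho_j,\rho_j]}>j$. Choose them so that
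$$v_j(t,y)=\theta\big((t-t_j)/\rho_j\big)\,\big(u_j(t-t_j,y)-c\big)$$
satisfies $\|v_j\|_j\le2^{-j}\varepsilon_0$.

The $v_j$ have disjoint supports in $0<t<\frac12$, and $v=c+\sum_jv_j$ belongs to $C^\infty(Q,\Omega)$. Moreover $p_v(t_j+t)=p_{u_j}(t)$ for $|t|\le\rho_j$. This contradicts the smoothness of $p_v$ on $[-\frac12,\frac12]$. ∎

**Lemma 2.3.** There are $r\in\mathbb N$, $\varepsilon>0$ and $K'$ such that, whenever $\|u-c\|_r\le\varepsilon$ and $\|v-c\|_r\le\varepsilon$:

1. $|F(u)-F(v)|\le K'\|u-v\|_r^{1/(r+1)}$;
2. $F(u)=F(v)$ if $\partial_t^k(u-v)$ vanishes on $\{t=0\}$ for all $k\le r$.

*Proof.* Let $r,2\varepsilon,\rho,K$ be the constants of Lemma 2.2 for $N=1$. For $0<s\le\rho$ put $\theta_s(t)=\theta(4(t-s)/s)$. The map $u+\theta_s(v-u)$ equals $u$ near $t=0$ and equals $v$ near $t=s$. Applying Lemma 2.2 to this map and to $v$ gives
$$\|\theta_s(v-u)\|_r\le\varepsilon\quad\Longrightarrow\quad|F(u)-F(v)|\le|F(u)-p_v(s)|+|p_v(s)-F(v)|\le2Ks .$$

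In general $\|\theta_s(v-u)\|_r\le\mathrm{const}\cdot s^{-r}\|u-v\|_r$. If $\|u-v\|_r$ is small, the choice $s=\|u-v\|_r^{1/(r+1)}$ proves the first claim. Otherwise it follows from $|F|\le K$.

Under the hypothesis of the second claim, $\|\theta_s(v-u)\|_r=O(s)$. Letting $s\to0$ gives $F(u)=F(v)$. ∎

From now on, $r$ and $\varepsilon$ are those of Lemma 2.3. The next lemma is an elementary instance of the principle that regularity along bracket generating vector fields implies full regularity [H2]. See [AL] for a related result on polynomials.

**Lemma 2.4.** Let $\mathcal P^L$ be the space of polynomial maps $\mathbb R^n\to E$ of degree at most $L$. For all $L$ and $N$, the restriction of $F$ to $\mathcal P^L$ is of class $C^N$ on some neighbourhood of $c$.

*Proof.* **Step 1.** Let $\{e_a\}$ be a basis of the $E$-valued polynomials in $y$ of degree at most $L$. Let $J^q$ be the space of maps
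$$z(t,y)=\sum_a\sum_{k\le q}z_{a,k}\,\frac{t^k}{k!}\,e_a(y).$$
By Lemma 2.3, near $c$ in each $J^q$ with $q\ge r$, the map $F$ is a continuous function of the $z_{a,k}$ with $k\le r$. Since $\mathcal P^L\subset J^{\max(L,r)}$, it suffices to treat $F$ on $J^r$.

Let $\mathcal M$ be the space of polynomials in the variables $z_{a,k}$ with $k>r$, whose coefficients are germs at $c$ of distributions on $J^r$. Let $\mathcal B\subset\mathcal M$ consist of the polynomials whose coefficients are bounded near $c$. The operators
$$\partial_{a,k}=\frac{\partial}{\partial z_{a,k}},\qquad D=\sum_{a,k}z_{a,k+1}\,\partial_{a,k}$$
act on $\mathcal M$. For $k>r$, the operator $\partial_{a,k}$ preserves $\mathcal B$. Let $\mathcal A$ be the space of germs $G$ of distributions on $J^r$ such that $D^NG\in\mathcal B$ for all $N\ge0$.

**Step 2.** We show that $F\in\mathcal A$. On $J^{r+N}$, the time translations $\tau_s$ form a linear flow fixing $c$. Its generator is the truncation of $D$, and $F(\tau_sz)=p_z(s)$.

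By Lemma 2.2, the difference quotients $s^{-N}(\tau_s^*-1)^NF$ are uniformly bounded on a neighbourhood of $c$, for small $s$. As $s\to0$ they converge to $D^NF$ in the sense of distributions. Hence $D^NF$ is bounded near $c$. Pairing with test functions in the variables $z_{a,k}$, $k>r$, shows that each of its coefficients is bounded.

**Step 3.** We show that $\mathcal A$ is stable under partial derivatives. Let $G\in\mathcal A$, fix $a$, and put $G_k=\partial_{a,k}G$. Thus $G_k=0$ for $k>r$.

We have $[\partial_{a,j},D]=\partial_{a,j-1}$, with the convention that $\partial_{a,j}=0$ for $j<0$. Therefore
$$\partial_{a,j}D^N=\sum_{i=0}^N\binom Ni D^{N-i}\partial_{a,j-i}.$$
Fix an integer $q\ge-r$. For every $j>r$ this gives
$$\partial_{a,j}D^{j+q}G=\sum_{k=\max(0,-q)}^{r}\binom{j+q}{k+q}\,D^{k+q}G_k .$$

The left side belongs to $\mathcal B$. The binomial coefficients are polynomials in $j$ of distinct degrees $k+q$, so they are linearly independent as functions of $j>r$. Linear combinations of these identities therefore show that each $D^{k+q}G_k$ belongs to $\mathcal B$. Since $q$ is arbitrary, $G_k\in\mathcal A$.

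It follows that all distributional derivatives of $F$ of order at most $N+1$ are bounded on a common neighbourhood of $c$. As $F$ is continuous, it is $C^N$ there. ∎

*Proof of Theorem 2.1.* **Step 1.** Choose $L\ge\max(r,1)$ with $(L+1)/(r+1)>w$. Let $\omega$ be the least positive weight, and choose an integer $k\ge1$ with $k\omega>w$. Fix any $N$.

By Lemma 2.4, $F$ is $C^{k+N}$ near $c$ in $\mathcal P^L$. Use the derivatives at the origin, $(z^0,z^+)$, as coordinates on $\mathcal P^L$. Taylor's formula in $z^+$ gives a ball $V$ about $c_0$, of radius less than $\varepsilon/2$, and functions $b_\beta\in C^N(V)$ such that
$$F(\delta_\lambda z)=\sum_{\operatorname{wt}\beta\le w}\lambda^{\operatorname{wt}\beta}\,b_\beta(z^0)(z^+)^\beta+o(\lambda^w)\qquad(\lambda\to0).$$
This holds uniformly for $z^0\in V$ and bounded $z^+$.

Now let $u$ be arbitrary, and let $x$ range over a small compact subset of $\{u^0\in V\}$. Put $u_x=u(x+\cdot)$, and let $z_x$ be the Taylor polynomial of $u_x$ of degree $L$. For small $\lambda$, both $\delta_\lambda u_x$ and $\delta_\lambda z_x$ lie in the ball of Lemma 2.3, and
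$$\|\delta_\lambda u_x-\delta_\lambda z_x\|_r=O(\lambda^{L+1}).$$
By that lemma and the choice of $L$, the values of $F$ on these two maps differ by $o(\lambda^w)$. Hence, uniformly in $x$,
$$F(\delta_\lambda u_x)=\sum_{\operatorname{wt}\beta\le w}\lambda^{\operatorname{wt}\beta}\,b_\beta(u^0(x))\,(u^+(x))^\beta+o(\lambda^w).\tag{2.2}$$

**Step 2.** By translation covariance, $F(\delta_\lambda u_x)=\bar P[\delta_\lambda u](x/\lambda)$. By hypothesis 3, as a distribution in $x=(t,y)$ this equals
$$\lambda^w\sum_j(\log\lambda)^j\int P_j(t,y+\lambda y')\,\gamma(y')\,dy' .$$
For a test function $\phi$ with small support in $\{u^0\in V\}$, we obtain
$$\int F(\delta_\lambda u_x)\,\phi(x)\,dx=\lambda^w\sum_j(\log\lambda)^j\langle P_j,\phi\rangle+o(\lambda^w).\tag{2.3}$$

A nontrivial finite linear combination of the functions $\lambda^\nu$ with $\nu<w$ and $\lambda^w(\log\lambda)^j$ is never $o(\lambda^w)$. We may therefore compare the coefficients of $\lambda^w$ in (2.2) and (2.3). Since $P_0=P[u]$, this proves (2.1) on $\{u^0\in V\}$.

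**Step 3.** The set $V$ and the functions $b_\beta$ do not depend on $u$. Since the finite jet of $u$ at a point is arbitrary, (2.1) determines the $b_\beta$ with $\operatorname{wt}\beta=w$. These functions therefore patch together as $c_0$ varies. Since $N$ is arbitrary, they are smooth on $\Omega_0$. ∎

### 2.2 Natural tensors

**Theorem 2.5.** Let $C$ assign to each background geometry a distributional tensor field $C[h]$ with $\mathsf u$ upper and $\mathsf l$ lower indices. Suppose that:

1. $C$ is natural;
2. $\mathrm{WF}(C[h])$ never contains a timelike covector;
3. $\lambda^{-(w+\mathsf u-\mathsf l)}C[S_\lambda h]$ is log-polynomial for each $h$.

Then $C$ is a polynomial tensor of dimension $w$.

*Proof.* **Step 1.** We first remove global hyperbolicity. Every point of a time oriented Lorentzian manifold has arbitrarily small connected neighbourhoods that are globally hyperbolic in the induced metric [MS, Theorem 2.14]. We claim that the values of $C$ on two such sets $O_1,O_2$ agree on their intersection.

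About a point of $O_1\cap O_2$, choose a connected neighbourhood $V_1\subset O_1\cap O_2$ that is causally convex in $O_1$. Then choose a connected neighbourhood $V_2\subset V_1$ that is causally convex in $O_2$. A causal curve in $O_1$ with endpoints in $V_2$ stays in $V_1\subset O_2$, and hence in $V_2$. So $V_2$ is causally convex in both $O_1$ and $O_2$, and naturality proves the claim.

Thus $C$ extends to all time oriented Lorentzian backgrounds, compatibly with restriction to open sets.

**Step 2.** Let $\Omega$ consist of the triples $(g_{\mu\nu},m^2,\kappa)$ for which $g$ is Lorentzian and $dt$ is timelike. Time is oriented by increasing $t$. Give the three entries the weights $0,2,0$.

Let $P[u]$ be a coordinate component of $C$ on the background with components $u$. Hypotheses 1 and 2 of Theorem 2.1 hold. The map $\delta_\lambda u$ describes the pullback of $S_\lambda h$ by $x\mapsto\lambda x$. Hence $P[\delta_\lambda u](x/\lambda)$ is the corresponding component of $\lambda^{\mathsf l-\mathsf u}C[S_\lambda h](x)$, and hypothesis 3 holds as well. So $P$ has the form (2.1).

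**Step 3.** The rest is classical invariant theory, as in [E, KM]. Use normal coordinates at $x$, attached to an orthonormal frame with future directed timelike vector. At $x$, the partial derivatives of $h$ are then universal polynomials, of the same dimension, in the components of
$$Y=(\nabla^j\mathrm{Riem},\ \nabla^jm^2,\ \nabla^{j+1}\kappa)_j .$$
Therefore $C[h](x)=q_{\kappa(x)}(Y)$. Here $\kappa\mapsto q_\kappa$ is a smooth curve in the finite dimensional space $\mathcal V$ of tensor valued polynomials in $Y$ of dimension $w$.

Let $\mathcal N\subset\mathcal V$ consist of the polynomials that vanish on all values of $Y$ realized by backgrounds. The set of these values does not depend on $\kappa(x)$, because we can add a constant to $\kappa$. Since the frame is arbitrary, the class of $q_\kappa$ in $\mathcal V/\mathcal N$ is invariant under the orthochronous Lorentz group.

This group is Zariski dense in the reductive group $O(n,\mathbb C)$. The invariants of $\mathcal V/\mathcal N$ therefore lift linearly to invariants of $\mathcal V$. By the first fundamental theorem of invariant theory [W], the latter are spanned by contractions with the metric. Expanding the lifted curve in a basis of contractions proves the theorem. ∎

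*Remark.* For smooth tensor fields, Steps 2 and 3 work in any signature. In particular, every homogeneous natural tensor in the sense of [E] is polynomial, without the differentiability hypothesis of [E, Theorem 6.2].

## 3. Wick powers

The following definition is that of [Mo, §3.3], with the fourth axiom (the PμSC) removed. Hermiticity is also omitted; it would only make the coefficients below real.

**Definition 3.1.** A *family of Wick powers* is a sequence of $\mathfrak A(M,h)$-valued distributions $\Phi^k_h$, $k\in\mathbb N$, given for every background, with the following properties.

1. **Locality and covariance.** Each $\Phi^k$ is natural. Moreover $\Phi^0(f)=(\int f\,d\mu_g)1$ and $\Phi^1(f)^H(\varphi)=\int f\varphi\,d\mu_g$.
2. **Scaling.** $\lambda^{-k(n-2)/2}\sigma_\lambda\Phi^k_{S_\lambda h}(\lambda^nf)$ is log-polynomial.
3. **Field independence.** $\partial_\psi\Phi^k(f)=k\,\Phi^{k-1}(\psi f)$.

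### 3.1 Uniqueness of Wick powers

**Theorem 3.2.** Let $\Phi$ and $\widetilde\Phi$ be two families of Wick powers. There are unique polynomial scalars $C_k$ of dimension $k(n-2)/2$, with $C_0=1$ and $C_1=0$, such that
$$\widetilde\Phi^k(f)=\sum_{j=0}^k\binom kj\Phi^j(C_{k-j}f)\qquad\text{for all }k.\tag{3.1}$$
Conversely, any such scalars define a family of Wick powers through (3.1).

*Proof.* The converse follows by substituting (3.1) into the axioms.

For the direct statement, (3.1) holds for $k\le1$. Let $k\ge2$, and suppose that $C_0,\dots,C_{k-1}$ have been found. They are smooth, so we may define elements of $\mathfrak A(M,h)$ by
$$\Psi(f)=\widetilde\Phi^k(f)-\sum_{j=1}^k\binom kj\Phi^j(C_{k-j}f),$$
$$\Theta(f)=\widetilde\Phi^{k+1}(f)-\sum_{j=2}^{k+1}\binom{k+1}j\Phi^j(C_{k+1-j}f).$$

Field independence, the identity $j\binom kj=k\binom{k-1}{j-1}$ and the induction hypothesis give
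$$\partial_\psi\Psi(f)=0,\qquad\partial_\psi\Theta(f)=(k+1)\Psi(\psi f).$$
By the first identity and Lemma 1.2, $\Psi(f)=\langle C_k[h],f\rangle1$ for a distribution $C_k[h]$. By the second identity and Lemma 1.2, $\mathrm{WF}(fC_k[h])$ contains no causal covector, for every $f$.

The definition of $\Psi$ shows that $C_k$ is natural and that $\lambda^{-k(n-2)/2}C_k[S_\lambda h]$ is log-polynomial. By Theorem 2.5, $C_k$ is a polynomial scalar of dimension $k(n-2)/2$. This proves (3.1) for $k$, and each $C_k$ is forced by the previous ones. ∎

### 3.2 The spectrum condition for Wick powers

Let $h_s$, $s\in\mathbb R^d$, be a smooth family of backgrounds on $M$, and let $H_s$ be a Hadamard two-point function for $h_s$. The PμSC along $(h_s,H_s)$ requires the kernel of $f\mapsto\Phi^k_{h_s}(f)^{H_s}(\varphi)$ to be jointly smooth in $(s,x)$, for all $k$ and $\varphi$. In [Mo], the variation is compactly supported and $H_s$ is obtained by transport from $H_0$. Constant families give the ordinary μSC.

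**Corollary 3.3.** If one family of Wick powers satisfies the PμSC along $(h_s,H_s)$, then every family does.

*Proof.* The functions $C_j[h_s](x)$ in (3.1) are jointly smooth. ∎

A family satisfying the PμSC is constructed in [Mo, §3.3.2]. Given that existence theorem, the fourth axiom for Wick powers is a consequence of the other three.

## 4. Time ordered products

A *monomial* is a tensor $\mathcal O=\nabla^{r_1}\varphi\otimes\dots\otimes\nabla^{r_k}\varphi$ with $k\ge0$. It has degree $k$, rank $\sum r_i$, and dimension
$$\dim\mathcal O=k(n-2)/2+\textstyle\sum r_i .$$
For a contravariant test tensor $f$ of the same rank, put $\mathcal O(f)=\int f\cdot\mathcal O\,d\mu_g$. These functionals span the space $\mathcal F_{\rm loc}$ of polynomial local functionals, which is graded by degree. On it we set $(\sigma_\lambda F)(\varphi)=F(\lambda^{(n-2)/2}\varphi)$.

**Definition 4.1.** A *prescription for time ordered products* is a family of symmetric multilinear maps
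$$T_p[h]:\mathcal F_{\rm loc}^{\,p}\to\mathfrak A(M,h),\qquad p\ge1,$$
such that $T_p(\mathcal O_1(f_1),\dots,\mathcal O_p(f_p))^H(\varphi)$ is a distribution in $f_1\otimes\dots\otimes f_p$, and such that the following hold.

1. **Locality and covariance.** Each $T_p$ is natural.
2. **Initial values.** $T_1(F)^H=F$ if $F$ has degree at most one.
3. **Field independence.** $\partial_\psi T_p(F_1,\dots,F_p)=\sum_iT_p(F_1,\dots,\partial_\psi F_i,\dots,F_p)$.
4. **Causal factorization.** Let $F_i=\mathcal O_i(f_i)$, and let $I$ be a nonempty proper subset of $\{1,\dots,p\}$. If $\operatorname{supp}f_i\cap J^-(\operatorname{supp}f_j)=\emptyset$ for all $i\in I$ and $j\notin I$, then
$$T_p(F_1,\dots,F_p)=T_{|I|}(F_I)\star T_{|I^c|}(F_{I^c}).$$
5. **Scaling.** $\sigma_\lambda T_p[S_\lambda h]\big(\sigma_\lambda^{-1}F_1,\dots,\sigma_\lambda^{-1}F_p\big)$ is log-polynomial for $F_i=\mathcal O_i(f_i)$.

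As in [HW1], the Wick ordering $T_1$ is part of the prescription. The action Ward identity is built in, since the arguments are functionals. Unitarity is not needed. No relation is assumed between different backgrounds, other than axioms 1 and 5.

### 4.1 Uniqueness of time ordered products

Write $\nabla^{(j)}$ for the symmetrized $j$-th covariant derivative. For $a=(a_2,\dots,a_p)$ put $|a|=\sum a_i$.

**Definition 4.2.** A *finite renormalization* is a family of maps
$$Z_p(F_1,\dots,F_p)(\varphi)=\delta_{p1}F_1(\varphi)+z_p\big(F_1(\cdot+\varphi),\dots,F_p(\cdot+\varphi)\big).$$
Here the $z_p$ are symmetric multilinear forms on $\mathcal F_{\rm loc}$, the form $z_1$ vanishes in degree at most one, and
$$z_p\big(\mathcal O_1(f_1),\dots,\mathcal O_p(f_p)\big)=\sum_a\int C^a[h]\cdot\big(f_1\otimes\nabla^{(a_2)}f_2\otimes\dots\otimes\nabla^{(a_p)}f_p\big)\,d\mu_g .\tag{4.1}$$
Each $C^a$ depends on the monomials and is a polynomial tensor of dimension
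$$w_a=\sum_i\dim\mathcal O_i-n(p-1)-|a| .$$

The sum in (4.1) is finite, since $w_a<0$ for large $|a|$. With $\pi$ running over the partitions of $\{1,\dots,p\}$, we put
$$(T\circ Z)_p(F_1,\dots,F_p)=\sum_\pi T_{|\pi|}\Big(\big(Z_{|I|}(F_I)\big)_{I\in\pi}\Big).$$

**Theorem 4.3.**

(a) If $T$ and $\widetilde T$ are prescriptions, there is a unique finite renormalization $Z$ with $\widetilde T=T\circ Z$.

(b) If $T$ is a prescription and $Z$ is a finite renormalization, then $T\circ Z$ is a prescription.

The inductive scheme of the proof is the standard one [HW1, BDF, Mo]. The new points are Step 3 and the use of Theorem 2.5. We first record a lemma.

**Lemma 4.4.** Let $z(f_1,\dots,f_p)$ be a distribution in test tensors, supported on the total diagonal of $M^p$. Then $z$ equals the right side of (4.1) for a unique locally finite family of distributional tensors $C^a$, symmetric in each group of derivative indices. Locally, each component of $C^a$ is a linear combination, with smooth coefficients, of finitely many distributions of the form $\psi\mapsto z(\psi f_1,f_2,\dots,f_p)$.

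*Proof.* Local existence is the structure theorem for distributions supported on a submanifold [H1, Theorem 2.3.5], after rewriting partial derivatives as covariant ones. In such a representation,
$$z(\psi f_1,f_2,\dots,f_p)=\Big\langle\sum_aC^a\cdot\big(f_1\otimes\nabla^{(a_2)}f_2\otimes\dots\otimes\nabla^{(a_p)}f_p\big),\psi\Big\rangle .$$

Near a given point, only indices with all $a_i\le q$ occur, for some $q$. Let $f_1$ run through a local frame. Let each other $f_i$ run through finitely many sections whose $q$-jets form a local frame of the jet bundle. This gives a linear system for the components of the $C^a$, with a smooth invertible matrix. Solving it proves uniqueness and the last assertion. Uniqueness allows the local representations to be patched. ∎

*Proof of Theorem 4.3.* **Step 1.** We prove (b). By (4.1) and the Leibniz rule, $Z_p(\mathcal O_1(f_1),\dots,\mathcal O_p(f_p))$ is a finite sum of functionals $\mathcal O(f)$. Each $f$ is multilinear in $f_1,\dots,f_p$, and is formed from their covariant derivatives and polynomial tensors. In particular,
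$$\operatorname{supp}f\subset\bigcap_i\operatorname{supp}f_i .$$
By its definition, $Z_p$ is natural and satisfies the rule in axiom 3.

Next consider scaling. If $\mathcal O$ has degree $k$, then
$$\sigma_\lambda^{-1}\mathcal O_h(f)=\lambda^{n-k(n-2)/2}\,\mathcal O_{S_\lambda h}(f).$$
Let $z$ be a form with an expansion (4.1), on monomials of total degree $k$ and total rank $\mathsf l$. Replacing $z[h]$ by $z[S_\lambda h]\circ(\sigma_\lambda^{-1})^{\otimes p}$ replaces $C^a[h]$ by
$$\lambda^{n(p-1)-k(n-2)/2}\,C^a[S_\lambda h]=\lambda^{-(w_a+|a|-\mathsf l)}\,C^a[S_\lambda h].\tag{4.2}$$
The tensor $C^a$ has $|a|$ upper and $\mathsf l$ lower indices. If it is polynomial of dimension $w_a$, then (4.2) equals $C^a[h]$. Hence $Z$ commutes with scaling.

These facts give the distribution property and axioms 1, 2, 3 and 5 for $T\circ Z$. In axiom 4, a block meeting both $I$ and $I^c$ contributes zero, by the support property. The remaining partitions are pairs of partitions of $I$ and $I^c$, and causal factorization for $T$ splits their sum as required.

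**Step 2.** We prove (a) by induction on $p$ and, for fixed $p$, on the total degree $k$. Suppose that $z_q$ has been found for $q<p$, and that $z_p$ has been found in total degree less than $k$. Set all remaining components to zero, and let $T'=T\circ Z$. By (b), this is a prescription.

The induction hypothesis is that $T'_q=\widetilde T_q$ for $q<p$, and that $\Delta=\widetilde T_p-T'_p$ vanishes in total degree less than $k$.

In total degree $k$, field independence gives $\partial_\psi\Delta=0$. By Lemma 1.2, $\Delta=z\,1$ in this degree, for a symmetric multilinear form $z$. If $p=1$ and $k\le1$, then $z=0$ by axiom 2.

The distribution kernel of $z$ is supported on the total diagonal. Indeed, suppose that $x_1,\dots,x_p$ are not all equal. Choose one of them that is maximal for the causal order, and let $I$ index its occurrences. Since the causal relation is closed, axiom 4 applies to test tensors supported near these points. It expresses $\widetilde T_p$ and $T'_p$ through lower products, which agree.

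Lemma 4.4 now provides distributional coefficients $C^a[h]$ for $z$. They are natural, by uniqueness. By axiom 5, the expressions (4.2) are log-polynomial.

**Step 3.** We show that $\mathrm{WF}(C^a[h])$ contains no causal covector, for every tuple of monomials of total degree $k$. Let $\nu\le k$ be the number of undifferentiated factors in $\mathcal O_1$. We use descending induction on $\nu$.

Consider the element
$$A=\Delta\big((\varphi\mathcal O_1)(f_1),\mathcal O_2(f_2),\dots,\mathcal O_p(f_p)\big)\in\mathfrak A(M,h),$$
whose arguments have total degree $k+1$. Field independence gives $\partial_\psi A=\ell(\psi)1$, where
$$\ell(\psi)=(\nu+1)\,z\big(\mathcal O_1(\psi f_1),\mathcal O_2(f_2),\dots,\mathcal O_p(f_p)\big)+\ell'(\psi).$$

The remainder $\ell'$ collects the terms in which $\psi$ replaces a differentiated factor of $\mathcal O_1$, or a factor of another monomial. In each of these terms, the first monomial has $\nu+1$ undifferentiated factors. So $\ell'=0$ if $\nu=k$. Otherwise, by (4.1), $\ell'$ is obtained by applying differential operators with smooth coefficients to distributions covered by the induction hypothesis. In both cases $\mathrm{WF}(\ell')$ contains no causal covector.

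By Lemma 1.2, the same is true of $\ell$. It is therefore true of
$$\psi\mapsto z\big(\mathcal O_1(\psi f_1),\mathcal O_2(f_2),\dots,\mathcal O_p(f_p)\big)$$
for all $f_1,\dots,f_p$. The last assertion of Lemma 4.4 completes the induction on $\nu$.

**Step 4.** By Steps 2 and 3, Theorem 2.5 applies to each $C^a$. So $C^a$ is a polynomial tensor of dimension $w_a$, and we may take $z$ as the component of $z_p$ in degree $k$.

This choice does not change $(T\circ Z)_q$ for $q<p$, nor $(T\circ Z)_p$ in lower degree. In degree $k$ it adds $T_1(z)=z\,1$ to $(T\circ Z)_p$. It is thus the only choice that makes $(T\circ Z)_p$ agree with $\widetilde T_p$ in degree $k$. This completes the induction and proves uniqueness. ∎

### 4.2 The spectrum conditions for time ordered products

Let $\Gamma_p(g)\subset T^*M^p\setminus0$ be the cone of [BF; HW2, T3]. Its elements $(x_1,\xi_1;\dots;x_p,\xi_p)$ come from finite graphs on $\{1,\dots,p\}$ with two kinds of edges:

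- a future directed null geodesic from $x_i$ to $x_j$, carrying a future directed parallel cotangent covector;
- an edge between coinciding points, carrying an arbitrary covector.

The covector $\xi_i$ is the signed sum of the covectors at the vertex $i$.

The PμSC along $(h_s,H_s)$ requires the kernels of $T_p[h_s](\mathcal O_1(f_1),\dots,\mathcal O_p(f_p))^{H_s}(\varphi)$ to form a distribution on $\mathbb R^d\times M^p$ with wave front set contained in
$$\{(s,x;\zeta,\xi):(x,\xi)\in\Gamma_p(g_s)\}.\tag{4.3}$$
Constant families again give the μSC.

**Corollary 4.5.** If one prescription satisfies the PμSC along $(h_s,H_s)$, then every prescription does.

*Proof.* Let $T$ satisfy the condition, and write $\widetilde T=T\circ Z$. By Step 1 above, each kernel of $\widetilde T_p$ is a finite sum of terms obtained from kernels of $T_q$, $q\le p$, by three operations:

- multiplication by tensors that are smooth in $(s,x)$;
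- pushforward along a partial diagonal $\iota:M^q\to M^p$;
- application of differential operators with coefficients smooth in $(s,x)$.

Only the pushforward can enlarge a wave front set. A singular direction $(\zeta,\xi)$ of the pushforward has $(\zeta,\iota^*\xi)$ either zero or singular for the original kernel. If $\xi=0$, this forces $\zeta=0$, because (4.3) contains no covector $(\zeta,0)$. Hence $\xi\ne0$ and $\iota^*\xi\in\Gamma_q(g_s)\cup0$.

Take a graph for $\iota^*\xi$, and attach its edges to one representative in each block of coinciding points. Join every other member $i$ of the block to the representative by an edge carrying $\xi_i$. The resulting graph shows that $\xi\in\Gamma_p(g_s)$. ∎

Prescriptions satisfying these conditions are constructed in [HW2, HW3] and, for variable $m^2$ and $\kappa$, in [Mo, §4.2.1]. Given those existence theorems, both spectrum conditions follow from Definition 4.1.

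## 5. Examples

The following examples show where the result stops. In the first three we take $n=4$. A family "modified by $C_2$" is defined by (3.1) with $C_k=0$ for $k\ge3$.

**Finite families.** The fields $\Phi^0$, $\Phi^1$ and $\Phi^2+|m^2|\,1$ satisfy Definition 3.1 for $k\le2$. This family has no continuation to $k=3$, because $|m^2|$ has timelike singular directions when $m^2$ is a time coordinate. For families given only up to $k=K$, the proof of Theorem 3.2 classifies the powers up to $K-1$. The example shows that this range is optimal.

**Constant couplings.** Suppose that $m^2=0$ and $\kappa$ is a fixed constant. Then all proofs apply with the metric as the only background field, and the counterterms have constant coefficients.

If instead $m^2$ ranges only over constants, the theorem is false. Modify a family by $C_2=R^2/m^2$ for $m^2\ne0$, and by $C_2=0$ for $m^2=0$. All the axioms are preserved. In that setting, some hypothesis on the dependence on the mass is unavoidable.

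**Scaling is needed for polynomiality.** The modification by $C_2=\sin R$ preserves every axiom except scaling.

**Scaling is needed even for continuity in Theorem 2.1.** Take $n=1$ and $\theta$ as in §2.1. In the spirit of the examples in [KMS, §19], define
$$P[u]=\frac1{u'-1}\,\theta\Big(\frac u{(u'-1)^2}\Big)\quad\text{where }u'\ne1,\qquad P[u]=0\quad\text{where }u'=1 .$$
If $u'(x_0)=1$, then near $x_0$ we have $|u(x)|\ge|x-x_0|/2$ and $(u'(x)-1)^2=O(|x-x_0|^2)$. So $P[u]$ vanishes near $x_0$, and $P[u]$ is smooth for every smooth $u$. The operator $P$ is local and translation covariant, yet $P[(1+s)x](0)=1/s$ for $s\ne0$.

## Bibliography

[AL] G. Antonelli, E. Le Donne, *Polynomial and horizontally polynomial functions on Lie groups*, arXiv:2011.13665.

[BDF] R. Brunetti, M. Dütsch, K. Fredenhagen, *Perturbative algebraic quantum field theory and the renormalization groups*, Adv. Theor. Math. Phys. 13 (2009).

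[BF] R. Brunetti, K. Fredenhagen, *Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds*, Commun. Math. Phys. 208 (2000).

[E] D. B. A. Epstein, *Natural tensors on Riemannian manifolds*, J. Differential Geom. 10 (1975), 631–645.

[H1] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.

[H2] L. Hörmander, *Hypoelliptic second order differential equations*, Acta Math. 119 (1967).

[HW1] S. Hollands, R. M. Wald, *Local Wick polynomials and time ordered products of quantum fields in curved spacetime*, Commun. Math. Phys. 223 (2001).

[HW2] S. Hollands, R. M. Wald, *Existence of local covariant time ordered products of quantum fields in curved spacetime*, Commun. Math. Phys. 231 (2002).

[HW3] S. Hollands, R. M. Wald, *Conservation of the stress tensor in perturbative interacting quantum field theory in curved spacetimes*, Rev. Math. Phys. 17 (2005).

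[KM] I. Khavkine, V. Moretti, *Analytic dependence is an unnecessary requirement in renormalization of locally covariant QFT*, Commun. Math. Phys. 344 (2016), arXiv:1411.1302.

[KMM] I. Khavkine, A. Melati, V. Moretti, *On Wick polynomials of boson fields in locally covariant algebraic QFT*, Ann. Henri Poincaré 20 (2019), arXiv:1710.01937.

[KMS] I. Kolář, P. W. Michor, J. Slovák, *Natural Operations in Differential Geometry*, Springer, 1993.

[Mo] A. Moro, *Functional Formalism for Algebraic Classical and Quantum Field Theories*, PhD thesis, arXiv:2308.04856.

[MS] E. Minguzzi, M. Sánchez, *The causal hierarchy of spacetimes*, arXiv:gr-qc/0609119.

[S] J. Slovák, *Peetre theorem for nonlinear operators*, Ann. Global Anal. Geom. 6 (1988).

[W] H. Weyl, *The Classical Groups*, Princeton University Press.
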